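# Superalgebras of Arbitrary Order for the Penning Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetry superalgebras of a spin-1/2 particle in a Penning trap are studied with no restriction on the order of their generators. We consider all finite-dimensional Lie superalgebras of conserved differential operators that are closed under hermitian conjugation, for all field strengths and all $g$ factors. With one exception, the anticommutators of the supercharges are shown to commute with the supercharges. The exception is the su(2|1) found by Russell among the quadratic operators, at cyclotron-to-axial frequency ratio $3/2$ and $|g|=4/3$. At every other frequency ratio, all such superalgebras are solvable. In particular, su(2,1|1) is never realized by differential operators, although it has a nonlocal realization.

## 1. Introduction

A Penning trap can hold a single charged particle for months [1], and the electron magnetic moment has been measured in one to about a part in $10^{13}$ [2]. The ideal trap is also exactly solvable. It consists of a spin and three oscillators, one of them inverted, and its symmetries change when the four frequencies come into resonance.

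Russell [3] determined the symmetry superalgebras of the trap whose generators are quadratic in creation and annihilation operators. The largest contains su(2|1). He also described a superalgebra su(2,1|1) that would arise if all four frequencies could be made equal. He noted that conserved operators of higher order appear at other resonances, and left their algebraic structure open.

In this paper the restriction on the order is removed. We show that su(2|1), at Russell's parameter values, is the only simple supersymmetry algebra of the trap at any order. We also determine the form of every nonsolvable symmetry superalgebra. The main obstacle is the inverted oscillator, which makes the energy surfaces noncompact. It is overcome using an arithmetic constraint that Laplace's equation places on the frequencies.

Higher-order symmetries of resonant oscillators have mostly been studied as algebras with polynomial, non-Lie relations. Karasev and Novikova developed this description for the spinless trap and for three-frequency resonances [4]. Related planar systems and their nonlinear supersymmetries are treated in [5, 6]. These constructions do not decide whether suitable combinations of the generators close linearly.

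For ordinary anisotropic oscillators that question goes back to Jauch and Hill [7]. The known su($N$) generators are nonpolynomial [8], and their classical flows are singular [9]. Finite-dimensional Lie algebras of polynomial operators have been classified for one mode [10] and inside the enveloping algebra of sl(2) [11], and finiteness criteria exist for several modes [12]. Joseph's bounds [13] limit the size of a Lie algebra realized with three modes, but they permit both su(2) and su(2,1). We know of no earlier all-order classification for the trap.

Section 2 describes the conserved operators, and section 3 states the result. Sections 4 to 6 treat the orbital motion. Spin is restored in sections 7 and 8, which complete the proof. Section 9 concerns su(2,1|1), and section 10 gives a summary.

## 2. The trap and its conserved operators

We use the notation of [3], with $\hbar=1$. The cyclotron and axial frequencies are $\omega_c$ and $\omega_z$, and confinement requires $\sigma\equiv\omega_c/\omega_z>\sqrt2$. The hamiltonian is

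$$H=\tilde H+\omega_g(N_f-\tfrac12),\qquad \tilde H=\omega_+(N_a+\tfrac12)-\omega_-(N_b+\tfrac12)+\omega_z(N_c+\tfrac12). \tag{1}$$

Here $a,b,c$ are boson operators, $f$ is a fermion operator describing the spin, and $N_a=a^\dagger a$, and so on. The spin frequency is $\omega_g=|g|\omega_c/2$. The frequencies $\omega_+>\omega_->0$ satisfy

$$\omega_++\omega_-=\omega_c,\qquad 2\omega_+\omega_-=\omega_z^2. \tag{2}$$

The second relation comes from Laplace's equation. It gives $\omega_-<\omega_z$. Two orbital frequencies therefore coincide only at $\sigma=3/2$, where $\omega_+=\omega_z=2\omega_-$.

A *conserved operator* is a $2\times2$ matrix of finite-order differential operators with smooth coefficients on $\mathbb R^3$ that commutes with $H$. Each entry $u$ obeys $[\tilde H,u]=\lambda u$, with $\lambda=0$ or $\pm\omega_g$.

The coefficients are automatically polynomial. Because $\tilde H$ is quadratic, its linear classical flow multiplies the Weyl symbol of $u$ by a phase. The symbol is a polynomial of bounded degree along every translate of momentum space. The same is then true for the image of momentum space under the flow. After a short nonzero time these two subspaces are complementary, so the symbol is a polynomial by Lagrange interpolation.

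The entries thus lie in the Weyl algebra $W$ of polynomials in the boson operators, which has no zero divisors. Let $A$ be the commutant of $\tilde H$ in $W$. Even conserved operators have the form $x\,ff^\dagger+x'f^\dagger f$, with *components* $x,x'\in A$. Odd ones, or *supercharges*, have the form

$$Q=uf+vf^\dagger,\qquad [\tilde H,u]=\omega_gu,\qquad [\tilde H,v]=-\omega_gv. \tag{3}$$

Their anticommutators are

$$\{Q,Q'\}=(uv'+u'v)\,ff^\dagger+(vu'+v'u)\,f^\dagger f. \tag{4}$$

## 3. Degeneracy superalgebras and frequency resonances

Monomials in the boson operators diagonalize commutation with $\tilde H$. By Eq. (3), nonzero supercharges exist exactly when

$$\omega_g\in\mathbb Z\omega_++\mathbb Z\omega_-+\mathbb Z\omega_z. \tag{5}$$

A monomial supercharge $Q=uf$ has $Q^2=0$, so it generates su(1|1) together with $Q^\dagger$. For example, $a^\dagger bf$ is conserved at $g=2$ for every $\sigma$.

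A *degeneracy superalgebra* is a finite-dimensional complex Lie superalgebra $\mathcal D=\mathcal D_0\oplus\mathcal D_1$ of conserved operators that is closed under hermitian conjugation. It need not contain $H$ or the angular momentum, and it need not exponentiate to a group.

Russell's principal example occurs at $\sigma=3/2$. There the operators

$$L=\tfrac12(N_a-N_c),\qquad a^\dagger c,\qquad c^\dagger a \tag{6}$$

span a conserved su(2), which we call $\mathfrak s$. For $|g|=4/3$ it extends to su(2|1) by the addition of

$$\tilde L=\tfrac12(N_a+N_c)+N_f,\qquad a^\dagger f,\quad c^\dagger f,\quad af^\dagger,\quad cf^\dagger. \tag{7}$$

A *spin-dependent rotation* is conjugation by $ff^\dagger+Uf^\dagger f$, where $U$ is in the group SU(2) generated by $\mathfrak s$. It preserves $H$ and the class of conserved operators.

Our main result consists of two statements, valid for every degeneracy superalgebra.

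**(I)** *If $\sigma\ne3/2$, then $[\mathcal D_0,\mathcal D_0]$ is abelian. If $\sigma=3/2$, then $\mathcal D_0$ is the direct sum of its center and at most two copies of su(2).*

**(II)** *Either $\{\mathcal D_1,\mathcal D_1\}$ commutes with $\mathcal D_1$, or else $\sigma=3/2$, $|g|=4/3$, and a spin-dependent rotation turns $\mathcal D$ into the direct sum of its center and the su(2|1) of Eqs. (6) and (7).*

The first step is a reduction to integer frequencies. For nonzero integers $w=(w_a,w_b,w_c)$ with no common factor, let $A_w$ be the commutant in $W$ of

$$h=w_aN_a+w_bN_b+w_cN_c,$$

and put $m=\gcd(w_a,w_c)$. We use two types of weight:

- *definite type*: all three weights are positive and $w\neq(1,1,1)$;
- *odd type*: $w_a,w_c>0>w_b$, and $m$ is odd and at least 3.

For every $\sigma$, the algebra $A$ embeds in some $A_w$ of one of these types, with adjoints and polynomial degrees preserved. To see this, note that $A$ is spanned by the monomials that shift $(N_a,N_b,N_c)$ by a vector of the lattice

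$$\Lambda=\{n\in\mathbb Z^3:\ n_a\omega_+-n_b\omega_-+n_c\omega_z=0\}.$$

If $\Lambda$ has rank 2, take $w$ to be a positive multiple of $(\omega_+,-\omega_-,\omega_z)$. Equation (2) gives $w_c^2=2w_a|w_b|$. Since $w_a>|w_b|\ge1$, some prime divides $w_a$, and it also divides $w_c$. Hence $m>1$.

If $\Lambda=0$, any $w$ serves. If $\Lambda=\mathbb Zn$ and $n$ has entries of both signs, there is a $w$ of definite type orthogonal to $n$. Otherwise we may take the entries of $n$ to be nonnegative. Then $n_b\ge2$, because $\omega_-$ is the smallest frequency. Let $\ell$ be a prime dividing $n_b$. Since $n$ is primitive, there are positive integers $r,t$ for which $\ell$ does not divide $rn_a+tn_c$. Taking $w$ proportional to $(rn_b,-rn_a-tn_c,tn_b)$ again gives $m>1$.

It remains to treat $w_b<0$ with $m$ even. The automorphism

$$b\mapsto ib^\dagger,\qquad b^\dagger\mapsto ib \tag{8}$$

sends $N_b$ to $-N_b-1$, and so reverses the sign of $w_b$. It preserves adjoints on operators that are even in $b,b^\dagger$. Every monomial of $A_w$ shifts $N_b$ by a multiple of $m$. For even $m$, Eq. (8) therefore gives the required map to definite type.

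## 4. Symbols and algebraic independence

Our use of leading symbols follows Dixmier [14] and Joseph [13]. In sections 4 to 6, braces denote Poisson brackets.

The *symbol* $\hat u$ of $u\in W$ is its part of highest total degree, with $a,b,c$ replaced by complex coordinates $\alpha,\beta,\gamma$ on phase space. Symbols multiply, and adjoints become complex conjugates. A commutator $[u,v]$ has degree at most $\deg u+\deg v-2$, and its part of that degree is $i\{\hat u,\hat v\}$. For a subalgebra $B$, the span of the symbols is a Poisson algebra $\operatorname{gr}B$. Three facts are needed.

**(a)** *If $B$ contains $r$ commuting, algebraically independent elements, then $\operatorname{gr}B$ has transcendence degree at least $r$. Likewise, passing from an algebra of polynomials to the span of their lowest-order terms in $\beta,\bar\beta$ does not lower the transcendence degree.*

With $r$ independent elements there are at least $\mathrm{const}\cdot n^r$ linearly independent elements of degree at most $n$. After row reduction, their symbols or lowest terms are also linearly independent. On the other hand, an algebra of polynomials of transcendence degree $r'$ has only $O(n^{r'})$ such elements. Indeed, polynomials with linearly independent leading exponents are algebraically independent, so all leading exponents lie in a subspace of dimension $r'$.

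**(b)** *If two fields of rational functions on a phase space of dimension $2l$ Poisson commute with each other, their transcendence degrees sum to at most $2l$.*

This holds because their differentials span symplectically orthogonal subspaces at a generic point. We also use freely that a derivation annihilating a field annihilates everything algebraic over it.

**(c)** *Let $x_1,\dots,x_r,y\in W$ commute, with $y$ algebraic over $\mathbb C[x_1,\dots,x_r]$. Then every element commuting with the $x_i$ commutes with $y$.*

Consider the centralizer of the $x_i$ in the division ring of fractions of $W$. The element $y$ is algebraic over its center. Wedderburn's theorem [15] states that the minimal polynomial of such an element factors as $(t-y_1)\cdots(t-y_n)$, with each $y_i$ conjugate to $y$. Thus $z=\sum y_i/n$ is central, and $n$ conjugates of $y-z$ sum to zero. Symbols extend multiplicatively to fractions, so conjugate elements have equal symbols. Hence $y=z$.

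## 5. Classical constants of the motion

Let $w$ be of definite or odd type, and let $P_w$ be the algebra of polynomials that Poisson commute with $\hat h$. We show that no element of $P_w$ can drift at a constant rate along the flows of a real integrable system.

**(III)** *Let $K\subset P_w$ be a Poisson-commutative algebra of transcendence degree 3 that contains $\hat h$ and is closed under complex conjugation. Then every $Y\in P_w$ with $\{K,Y\}\subset K$ is algebraic over $K$.*

For definite type, the flow of a real $X\in K$ stays on a compact level set of $\hat h$. It conserves $\{X,Y\}$, so $Y$ is both linear in time and bounded. Hence $\{K,Y\}=0$, and (b) gives the result.

For odd type, suppose that $Y$ is transcendental over $K$. Then $R=K[Y]$ is a Poisson algebra of transcendence degree 4. For $X\in K$, the derivation $\{X,\cdot\}$ lowers the degree in $Y$. It is therefore *locally nilpotent* on $R$, meaning that each element is annihilated by some power of it.

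Write $s=(\alpha,\gamma)\in\mathbb R^4$, and split the bracket as $\{\,,\}_s+\{\,,\}_\beta$. A rational function has an expansion $u=\sum_{j\ge\operatorname{ord}u}u_j$, with $u_j$ homogeneous of degree $j$ in $\beta,\bar\beta$. Its lowest nonzero term is denoted $\operatorname{in}u$. The flow of $\hat h$ for time $2\pi/m$ fixes $s$ and multiplies $\beta$ by a primitive $m$th root of unity. Elements of $R$, their ratios, and the terms of their expansions are all invariant under this rotation.

### Binary forms

Let $F\neq0$ be a real invariant polynomial, homogeneous of degree $k>0$ in $\beta,\bar\beta$. Factor it into linear forms over the algebraic closure of the field of rational functions of $s$. Since $m$ is odd, each factor other than $\beta$ and $\bar\beta$ has $m$ nonproportional images under the rotation. So either $F$ has at least three distinct factors, or reality forces $F=\chi(s)(\beta\bar\beta)^{k/2}$.

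Let $U$ be rational and homogeneous of degree $j$. Suppose that $F$ and $U$ have orders $\mu\ge0$ and $e$ along some linear form. Taking the bracket of the leading terms shows that the order of $\{F,U\}_\beta$ along that form is

$$\mu+e-1\quad\text{if }\mu j\ne ke,\qquad\text{at least }\mu+e\quad\text{if }\mu j=ke. \tag{9}$$

This has two consequences.

**(i)** *If $\{F,\{F,U\}_\beta\}_\beta=0$, then $\{F,U\}_\beta=0$.*

Otherwise $\tau=U/\{F,U\}_\beta$ has degree $2-k$ and satisfies $\{F,\tau\}_\beta=1$. Apply Eq. (9) to $\tau$. In the second case $\mu+e=2\mu/k$, which forces $\mu=e=0$. Hence $e=1-\mu$ at each factor of $F$, and $e\ge0$ elsewhere. The orders of $\tau$ sum to $2-k$, so $F$ has at most two distinct factors. Thus $F=\chi(s)(\beta\bar\beta)^{k/2}$. On the circle $\beta=e^{i\theta}$, the function $\tau$ is then rational in $e^{i\theta}$ with constant nonzero $\theta$-derivative, which is impossible.

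**(ii)** *Suppose that $U$ is invariant and that $\{F,U\}_\beta/F$ has at most simple poles. If $j=1$, then $U=0$. If $j=2$, then $U=\chi(s)\beta\bar\beta$.*

A pole of $U$ would give $\mu j-ke>0$, and hence a bracket of order at most $\mu-2$. So $U$ is a polynomial in $\beta,\bar\beta$, and invariance with $m\ge3$ gives the claim.

### Lowest-order terms

Polynomials in $P_w$ have no term linear in $\beta,\bar\beta$, so restriction to $\beta=0$ preserves their brackets. By (b), the restriction of $K$ has transcendence degree at most 2. There is therefore a nonzero real $X\in K$ with $k=\operatorname{ord}X>0$. Fix any such $X$, and put $F=\operatorname{in}X$.

Let $u\in R$ be nonzero. The term of degree $\operatorname{ord}u+n(k-2)$ in $\{X,\cdot\}^nu$ is $\{F,\cdot\}_\beta^n\operatorname{in}u$, and this vanishes for large $n$. By (i),

$$\{F,\operatorname{in}u\}_\beta=0. \tag{10}$$

Lowest terms multiply, so Eq. (10) extends to the fraction field of $R$.

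Let $\mathcal O$ be the ring of elements of this field with nonnegative order. For $u\in\mathcal O$, Eq. (10) and Euler's identity show that $u_0$ depends only on $s$. These functions $u_0$ form a field $\mathcal F$.

For nonzero $u\in R$, define $\tilde u=u^k/X^{\operatorname{ord}u}\in\mathcal O$. Then

$$(\operatorname{in}u)^k=\tilde u_0\,F^{\operatorname{ord}u}. \tag{11}$$

All lowest terms of $R$ are thus algebraic over $\mathcal F(F)$. By (a), $\mathcal F$ has transcendence degree at least 3. It Poisson commutes with $\hat h_0=w_a|\alpha|^2+w_c|\gamma|^2$. By (b), any rational function of $s$ that commutes with $\mathcal F$ is algebraic over $\mathbb C(\hat h_0)$.

### Averaging over the magnetron angle

Let $u\in\mathcal O$. The expansion of $\{X,u\}$ starts no earlier than degree $k-1$, where its term is $\{F,u_1\}_\beta$. If this term were nonzero, it would commute with $F$ by Eq. (10), contrary to (i). It therefore vanishes, and (ii) gives $u_1=0$. It follows that

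$$\{u,v\}_0=\{u_0,v_0\}_s\qquad(u,v\in\mathcal O). \tag{12}$$

It also follows that $\Delta u\equiv\{X,u\}/X$ lies in $\mathcal O$. The terms of degree $k$ give

$$\{F,u_0\}_s+\{F,u_2\}_\beta=(\Delta u)_0\,F. \tag{13}$$

The first term, divided by $F$, is a logarithmic derivative and has at most simple poles. By (ii), $u_2=\chi(s)\beta\bar\beta$. The second term is thus a function of $s$ times $\partial_\theta F$.

Multiply Eq. (13) by $F$ and average over $|\beta|=1$. The second term drops out, leaving

$$(\Delta u)_0=\frac{\{\nu,u_0\}_s}{2\nu},\qquad \nu(s)=\frac1{2\pi}\int_0^{2\pi}F(s,e^{i\theta})^2\,d\theta. \tag{14}$$

The function $\nu$ is a nonzero real polynomial. Taking $u=\hat h$ shows that it commutes with the positive-definite form $\hat h_0$. Its flow on $\mathbb R^4$ is therefore complete, with bounded orbits.

For nonzero $u\in R$, some power of $\Delta$ annihilates $\tilde u$. By Eq. (11), $\tilde u_0$ is smooth where $\nu>0$, and by Eq. (14) it is a polynomial in time along the orbits there. Evaluating Eq. (11) at a point of the unit circle where $F^2\ge\nu$ gives

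$$|\tilde u_0(s)|\le\nu(s)^{-(\operatorname{ord}u)/2}\max_{|\beta|=1}|\operatorname{in}u|^k.$$

The right side is bounded along each such orbit. Hence $\{\nu,\tilde u_0\}_s=0$.

The $k$th power of any nonzero element of $\mathcal F$ is a ratio $\tilde u_0/\tilde v_0$ with $u,v\in R$. So $\nu$ commutes with $\mathcal F$, and Eq. (14) yields

$$\bigl(\{X,u\}/X\bigr)_0=0\qquad(u\in\mathcal O). \tag{15}$$

This holds for every real $X\in K$ of positive order.

Let $X'$ be another such element, of order $k'$, and put $v=X'^{\,k}/X^{k'}$. Equations (12) and (15) show that $v_0$ commutes with $\mathcal F$. Hence $v_0$ is algebraic over $\mathbb C(\hat h_0)$, and $\operatorname{in}X'$ is algebraic over $\mathbb C(\hat h_0,F)$. Applying this to $XX'$ covers real $X'$ of order zero as well.

Lowest terms of real elements span the lowest terms of $K$. These therefore have transcendence degree at most 2. This contradicts (a) and proves (III).

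## 6. Three-dimensional orbital algebras

We now transfer the classical result to operators.

**(IV)** *Let $w$ be of definite or odd type. The antihermitian elements of $A_w$ contain no copy of the three-dimensional Heisenberg algebra, the euclidean algebra e(2), or sl(2,ℝ). Every su(2) among them consists of operators of degree at most 2.*

Let $\mathfrak l$ be a subalgebra of one of these four kinds, and let $C\neq0$ be its hermitian Casimir operator. For the Heisenberg algebra this is the central generator, and for e(2) it is the sum of the squared translations. In the simple cases we normalize it to equal $(2j+1)^2$ on spin $j$.

### Independence of $h$ and $C$

Suppose that $h$ and $C$ are algebraically dependent. By (c), $C$ is central in $A_w$. It is then a polynomial in the number operators, invariant under all integer shifts orthogonal to $w$. Thus $C=p(h)$ for a polynomial $p$.

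Adjoints play no part in this step, so we may use Eq. (8) to make all weights positive. The eigenspace $V_E$ of $h$ with eigenvalue $E$ then has finite dimension $d(E)$. In the two solvable cases, Lie's theorem makes $C$ nilpotent on each $V_E$. This gives $p=0$, a contradiction.

In the simple cases, each nonzero $V_E$ is a sum of copies of one spin. So $p(E)$ is a positive integer dividing $d(E)^2$, and $p(0)=1$. The polynomial $p$ is not constant, since otherwise $\mathfrak l$ would annihilate every state.

Put $T=w_aw_bw_c$. Partial fractions for $\prod_i(1-t^{w_i})^{-1}$ give

$$d(E)=\sum_{\zeta^T=1}q_\zeta(E)\,\zeta^E.$$

The degree of the polynomial $q_\zeta$ is one less than the number of weights with $\zeta^{w_i}=1$. On the residue class $r$ modulo $T$, the dimension is a polynomial $d_r$ with rational coefficients. Division with remainder shows that $p$ divides $d_r^2$. A complex root of $p$ is therefore a root of every $d_r$, and so of every $q_\zeta$.

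No $q_\zeta$ can then be a nonzero constant, so no $\zeta$ satisfies $\zeta^{w_i}=1$ for exactly one $i$. This forces the largest weight to occur twice and the remaining weight to be 1. For weights $(k,k,1)$ with $k\ge2$, however,

$$d_r(E)=\frac{(E-r+k)(E-r+2k)}{2k^2}\qquad(0\le r<k),$$

and $d_0$ and $d_1$ have no common root. Hence $h$ and $C$ are independent.

### The degree of the generators

Return to the original weights, and let $B$ be the associative algebra generated by $\mathfrak l$ and $h$. The algebra $Z=\operatorname{gr}\mathbb C[h,C]$ is Poisson central in $\operatorname{gr}B$. By (a) and (b), $Z$ has transcendence degree at least 2, and $\operatorname{gr}B$ has transcendence degree at most 4.

Take a hermitian $x\in i\mathfrak l$ that does not commute with $\mathfrak l$. By (c), the operators $h,C,x$ are algebraically independent. Put $\delta=i[x,\cdot\,]$, and let $\kappa$ be the largest value of $\deg\delta u-\deg u$ on $B$. It is at most $\deg x-2$.

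Keeping the part of $\delta u$ of degree $\deg u+\kappa$ defines a nonzero derivation $\hat\delta$ of $\operatorname{gr}B$, a device familiar from the work of Makar-Limanov [16]. It is also a derivation of the Poisson bracket, and it commutes with complex conjugation.

Suppose that $\hat\delta$ is locally nilpotent. Let $K$ be its kernel, and choose $Y$ with $\hat\delta Y\ne0$ and $\hat\delta^2Y=0$. Then $Y$ is transcendental over $K$, so $K$ has transcendence degree at most 3. It contains $\operatorname{gr}\mathbb C[h,C,x]$, and by (a) it is algebraic over this subalgebra. Thus $K$ is Poisson commutative, of transcendence degree 3. For $X\in K$ we have

$$\hat\delta\{X,Y\}=\{X,\hat\delta Y\}=0,$$

so $\{K,Y\}\subset K$. This contradicts (III).

In the Heisenberg algebra, e(2) and sl(2,ℝ), we can choose $x$ so that $\delta$ is locally nilpotent on $B$. Then so is $\hat\delta$. These three algebras are excluded.

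For su(2), the iterates $\delta^nu$ of any $u\in B$ span a finite-dimensional space and so have bounded degree. A positive $\kappa$ would make $\hat\delta$ locally nilpotent. Commutation with $\mathfrak l$ therefore never raises degree in $B$, and it induces degree-preserving derivations of $\operatorname{gr}B$.

The elements of $\mathfrak l_{\mathbb C}$ of degree at most $n$ now form an ideal. By simplicity, all its nonzero elements have the same degree $d$. Choose $J_0,J_+\in\mathfrak l_{\mathbb C}$ with $[J_0,J_+]=J_+\neq0$. The derivation induced by $J_0$ annihilates $Z$ but not $\hat J_+$. The one induced by $J_+$ annihilates $Z$ and $\hat J_+$ but not $\hat J_0$. So $Z[\hat J_+,\hat J_0]$ has transcendence degree at least 4.

If $d>2$, then $\deg[J_0,J_+]=d<2d-2$, and this algebra is Poisson commutative. That contradicts (b), and (IV) is proved.

The condition on the weights cannot simply be omitted. For $w=(1,-1,1)$, the operator $q=a+b^\dagger$ commutes with $q^\dagger$. Conjugation by $\exp[i(q^\dagger q)^n]$ preserves $h$ and turns $\mathfrak s$ into an su(2) of arbitrarily high degree.

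## 7. Distinct orbital frequencies: $\sigma\ne3/2$

For any $\sigma$, let $\mathfrak k$ be the real Lie algebra of antihermitian elements of $\mathcal D_0$. Each algebra in (IV) has a unique minimal ideal. If it lies in $\mathfrak k$, projection to one of the two components is therefore injective on it. So $\mathfrak k$ contains no Heisenberg algebra, e(2) or sl(2,ℝ).

A real semisimple Lie algebra is spanned by its three-dimensional simple subalgebras, since their span is an ideal meeting every simple factor. By (IV), the components of a Levi factor of $\mathfrak k$ have degree at most 2.

For $\sigma\ne3/2$, the elements of $A$ of degree at most 2 are combinations of $1,N_a,N_b,N_c$. Hence $\mathfrak k$ is solvable. Its derived algebra is nilpotent and contains no Heisenberg algebra, so it is abelian. This proves the first half of (I).

Next we show that $\mathcal Z=\{\mathcal D_1,\mathcal D_1\}$ is abelian. We use the invariant cone of squares, a standard tool for unitary representations of superalgebras [17].

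Let $M$ be the real space of hermitian elements of $\mathcal D_1$. Summing expectation values over sufficiently many number states gives a linear functional $\varphi$ with $\varphi(Q^2)>0$ for all nonzero $Q\in M$. Let $\Gamma$ be the cone of sums of squares of elements of $M$. It is the image of the positive semidefinite tensors under the linear surjection from $\operatorname{Sym}^2M$ to the hermitian part of $\mathcal Z$. The elements $x=\sum Q_i^2$, with $Q_i$ a basis of $M$, thus fill an open subset of $\Gamma$.

For such an $x$, the set $\Gamma\cap(x-\Gamma)$ contains a neighborhood of $x/2$. It is bounded, because $\varphi\le\varphi(x)$ on it. It is also invariant under $\exp(it\operatorname{ad}x)$. This group is therefore bounded on $\mathcal Z$, so $\operatorname{ad}x$ is diagonalizable there with real eigenvalues.

Suppose that $[x,z]=\lambda z\ne0$. Then $z$ and $z^\dagger$ lie in $[\mathcal D_0,\mathcal D_0]$ and commute. With $x$ they give a copy of e(2), which is excluded. Hence every such $x$ is central in $\mathcal Z$, and $\mathcal Z$ is abelian.

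Finally, *for any $\sigma$, an abelian $\mathcal Z$ commutes with $\mathcal D_1$.* Its antihermitian elements act on $M$ by commuting operators that are skew for the positive form $\varphi(\{Q,Q'\})$. So $\mathcal D_1$ splits into weight spaces. Conjugation reverses weights, and two weight vectors anticommute unless their weights are opposite. By polarization, $\mathcal Z$ is spanned by the elements $\{Q,Q^\dagger\}$ with $Q$ a weight vector.

Suppose that $\lambda\ne0$ is a weight, and let $Q$ have weight $\mu$. If $\mu\ne\pm\lambda$, a vector of weight $\lambda$ anticommutes with $Q$ and $Q^\dagger$. If $\mu=\pm\lambda$, then $Q^2=0$, so $\{Q,Q^\dagger\}$ commutes with $Q$. Either way $\lambda(\{Q,Q^\dagger\})=0$. Thus $\lambda=0$, a contradiction. This proves (II) for $\sigma\ne3/2$.

## 8. Two equal orbital frequencies: $\omega_+=\omega_z=2\omega_-$

At $\sigma=3/2$, Eq. (8) converts the weights $(2,-1,2)$ to definite type. So $\mathfrak k$ acts faithfully by antihermitian matrices on two copies of a finite sum of spaces $V_E$. It is therefore the direct sum of its center and a semisimple part.

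By section 7, the components of the semisimple part have degree at most 2. It thus lies in $\mathfrak s\,ff^\dagger\oplus\mathfrak s\,f^\dagger f$, which completes (I). The semisimple part is zero, contains one of these summands, or is the graph of an automorphism of su(2).

If it is zero, $\mathcal Z$ is abelian and the first alternative of (II) holds.

If it contains $\mathfrak s\,ff^\dagger$, then

$$[Lff^\dagger,\,uf+vf^\dagger]=Luf-vLf^\dagger.$$

Iteration raises the degree without bound, so $\mathcal D_1=0$. The other summand behaves in the same way.

In the remaining case, a spin-dependent rotation makes the semisimple part equal to $\mathfrak s$, since every automorphism of su(2) is inner. The weights of $L$ on $\mathcal D_0$ are then $0,\pm1$, and $a^\dagger c$ spans weight 1. Assume $\mathcal D_1\ne0$, and let $j$ be its highest weight.

**The case $j=0$.** Here $\mathfrak s$ is a direct summand of $\mathcal D$, and $\mathcal Z$ lies in the center of $\mathcal D_0$. The first alternative of (II) again holds.

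Equation (5) requires $|g|=2n/3$ for an integer $n\ge0$. Every $n$ occurs, since $\mathfrak s$, the supercharge $b^nf$ and its adjoint generate su(2) × su(1|1). Russell's point $g=2/3$ is the member $n=1$ of this series, and the Dirac value $g=2$ is the member $n=3$.

**The case $j>0$.** Let $\rho$ be the SU(2) rotation $a\mapsto c$, $c\mapsto-a$. It preserves $\mathcal D$ and reverses $L$. The antilinear map $\Theta Q=\rho(Q^\dagger)$ therefore preserves the highest weight space.

Let $Q=uf+vf^\dagger$ be a nonzero vector in that space. By Eq. (4), $\mathcal D_0$ contains a nonzero element of weight $2j$:

- if $u,v\ne0$, the element $Q^2$, with first component $uv$;
- if $v=0$, the element $\{Q,\Theta Q\}$, with first component $u\rho(u^\dagger)$;
- if $u=0$, the element $\{Q,\Theta Q\}$, with first component $\rho(v^\dagger)v$.

Hence $j=1/2$, and the product in question is a nonzero multiple of $a^\dagger c$. Its two factors have weight $1/2$, so neither is constant and each has degree 1. Thus $u$ and $v$ are combinations of $a^\dagger$ and $c$.

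Equation (3) now forces $u\propto a^\dagger$, $v\propto c$ and $\omega_g=\omega_z$, which means $|g|=4/3$. On the span of $a^\dagger f$ and $cf^\dagger$ we have $\Theta^2=-1$, so $\Theta$ leaves no line invariant. Both operators therefore lie in $\mathcal D$, and with them the whole su(2|1).

The rest of $\mathcal D_1$ consists of singlets under $\mathfrak s$. The anticommutators of a singlet with $a^\dagger f$ and $cf^\dagger$ have weight $1/2$, so they vanish. By Eq. (4), the singlet is zero.

An element $z$ of the center of $\mathcal D_0$ commutes with $\mathfrak s$ and $N_f$. It acts by a scalar $\lambda$ on $a^\dagger f$ and $c^\dagger f$. It acts by $-\lambda$ on their adjoints, since it commutes with the anticommutators. Then $z+2\lambda\tilde L$ is central in $\mathcal D$. This completes the proof of (II).

## 9. The superalgebra su(2,1|1)

By (II), su(2,1|1) is not a degeneracy superalgebra for any $\sigma$ or $g$. The restriction to differential operators is essential here. Consider the generalized boson operator of Brandt and Greenberg [18], of the kind used for anisotropic oscillators in [8]:

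$$\tilde b\,|N_b\rangle=\sqrt{\lfloor N_b/2\rfloor}\;|N_b-2\rangle.$$

It satisfies $[\tilde b,\tilde b^\dagger]=1$ and $N_b=2\tilde b^\dagger\tilde b+\epsilon$, where $\epsilon=N_b\bmod2$ commutes with $\tilde b$. At $\sigma=3/2$ and $|g|=4/3$,

$$H/\omega_z=N_a-\tilde b^\dagger\tilde b+N_c+N_f-\tfrac12\epsilon+\tfrac14.$$

The first four terms are the hypothetical hamiltonian of section 8 of [3], with $b$ replaced by $\tilde b$. The same replacement in the fifteen generators listed there gives an su(2,1|1) of nonlocal operators commuting with $H$.

## 10. Summary and Discussion

We have determined which supersymmetry algebras a Penning trap can have when generators of any order are allowed. The cases are collected in Table 1. The only simple degeneracy superalgebra with nonzero odd part is su(2|1), and its realization is unique up to a spin-dependent rotation.

| $\sigma$ | condition on $g$ | algebra generated by the supercharges | example | section |
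|---|---|---|---|---|
| any | Eq. (5) fails | zero | | 3 |
| $\ne3/2$ | Eq. (5) holds | central anticommutators | $\mathrm{su}(1\vert1)$ | 7 |
| $3/2$ | $\lvert g\rvert=2n/3$, $n\ne2$ | central anticommutators | $\mathrm{su}(2)\times\mathrm{su}(1\vert1)$ | 8 |
| $3/2$ | $\lvert g\rvert=4/3$ | central anticommutators, or $\mathrm{su}(2\vert1)$ | $\mathrm{su}(2\vert1)$ | 8 |

*Table 1: Supersymmetry of the Penning trap at all orders. The fourth column gives a degeneracy superalgebra that occurs in each case.*

Statement (IV) also bears on the question of Jauch and Hill. For an ordinary three-dimensional anisotropic oscillator with commensurate frequencies, every semisimple Lie algebra of antihermitian conserved differential operators is quadratic. Its su(3) symmetry therefore has no realization by such operators.

Two questions remain. We have not treated superalgebras that are not closed under hermitian conjugation. Also, when the reduction of section 3 gives odd type, we have shown that $[\mathcal D_0,\mathcal D_0]$ is abelian but not that it vanishes. This second question does not affect (II).
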